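\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Ns}{\mathfrak{N}_{\sigma}}
\newcommand{\Ss}{\mathfrak{S}_{\sigma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\baselineskip 15pt

\title{The structure of arbitrary finite $P\sigma T$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma=\{\sigma_i\mid i\in I\}$ be a partition of the set of all primes. A finite group is a \emph{$P\sigma T$-group} if $\sigma$-permutability is transitive in it. The structure of these groups was known in the $\sigma$-soluble case and in the case where the Hall $\sigma_i$-subgroups exist and are supersoluble or $PST$-groups.

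We describe all finite $P\sigma T$-groups, for every $\sigma$, and so answer a question of Skiba. Nothing is assumed about Hall subgroups, not even their existence. The description replaces the Robinson-type conditions on quotients by a condition on elements of prime order. As an application we show that, for every non-trivial $\sigma$, recognizing $P\sigma T$-groups takes polynomial time for permutation groups and is coNP-complete for their quotients.
\end{abstract}

\section{Introduction}

All groups in this paper are finite, and $G$ is a group. We fix a partition $\sigma=\{\sigma_i\mid i\in I\}$ of the set $\mathbb{P}$ of all primes, and write $[p]$ for the member of $\sigma$ containing the prime $p$. The set of prime divisors of $|G|$ is $\pi(G)$, and $\sigma^0$ is the partition of $\mathbb{P}$ into singletons.

We use the terminology of Skiba \cite{Sk15}. A group is \emph{$\sigma$-primary} if it is a $\sigma_i$-group for some $i$, \emph{$\sigma$-nilpotent} if it is a direct product of $\sigma$-primary groups, and \emph{$\sigma$-soluble} if its chief factors are $\sigma$-primary. It is \emph{$\sigma$-full} if it has a Hall $\sigma_i$-subgroup for each $i$. The smallest normal subgroups of $G$ with $\sigma$-nilpotent and with $\sigma$-soluble quotient are $G^{\Ns}$ and $G^{\Ss}$. A subgroup $A$ is \emph{$\sigma$-subnormal} in $G$ if there is a chain $A=A_0\le\dots\le A_n=G$ in which, for each $t$, either $A_{t-1}\trianglelefteq A_t$ or $A_t/(A_{t-1})_{A_t}$ is $\sigma$-primary.

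A subgroup of a $\sigma$-full group is called $\sigma$-permutable if it permutes with all Hall $\sigma_i$-subgroups for all $i$. Murashka \cite{Mu16} extended this notion to all groups as follows. A subgroup $H$ is a \emph{$\sigma_i$-projector} of $G$ if $HN/N$ is a maximal $\sigma_i$-subgroup of $G/N$ for every $N\trianglelefteq G$. Such subgroups always exist \cite[III, 3.10]{DH}, and every Hall $\sigma_i$-subgroup is one of them.

\begin{definition}
A subgroup $A$ is \emph{$\sigma$-permutable} in $G$ if $AH=HA$ for every $i$ and every $\sigma_i$-projector $H$ of $G$. The group $G$ is a \emph{$P\sigma T$-group} if each $\sigma$-permutable subgroup of a $\sigma$-permutable subgroup of $G$ is $\sigma$-permutable in $G$.
\end{definition}

\begin{remark}
In a $\sigma$-full group the two notions of $\sigma$-permutability agree (Lemma \ref{crit}). Moreover, a $\sigma$-permutable subgroup $A$ of such a group is again $\sigma$-full, since it meets each Hall $\sigma_i$-subgroup in a Hall $\sigma_i$-subgroup of $A$. So for $\sigma$-full groups the term ``$P\sigma T$-group'' has its usual meaning. The $P\sigma^0T$-groups are the classical \emph{$PST$-groups}.
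\end{remark}

\begin{question}[Skiba \cite{Sk15}; see also {\cite[Question 2.2]{SS}}]\label{quest}
Which $\sigma$-full groups are $P\sigma T$-groups?
\end{question}

For $\sigma=\sigma^0$ the answer is due to Agrawal \cite{Ag} in the soluble case and to Robinson \cite{Ro} in general. For arbitrary $\sigma$, Skiba \cite[Theorem A]{Sk18} settled the $\sigma$-soluble case. He then obtained an analogue of Robinson's theorem for groups whose Hall $\sigma_i$-subgroups are $PST$-groups \cite{SkR}. The most general result known to us comes from \cite{SkR} and the work of Zhang, Guo, Safonova and Skiba \cite{ZGSS}; see \cite[Theorem 2.20]{SS}. It covers the $\sigma$-full groups in which every Hall $\sigma_i$-subgroup is supersoluble or a $PST$-group.

We answer Question \ref{quest} completely, and for groups that need not be $\sigma$-full. From now on
$$D=G^{\Ss},\qquad E=G^{\Ns},\qquad Z=Z(D),$$
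and $Z_p$ is the Sylow $p$-subgroup of $Z$.

\begin{thmA}
A group $G$ is a $P\sigma T$-group if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(i)] $E/D$ is an abelian Hall subgroup of $G/D$ of odd order on which $G$ acts by power automorphisms, and, for each $i$, the $\sigma_i$-elements of $G$ centralize $O_{\sigma_i}(E/D)$.
\item[\rm(ii)] $D=K_1\cdots K_k$, where $k\ge0$ and $K_1,\dots,K_k$ are distinct quasisimple normal subgroups of $G$.
\item[\rm(iii)] For each $p\in\pi(Z)$, the group $O^{[p]}(G)$ acts on $Z_p$ by power automorphisms.
\item[\rm(iv)] If $p\in\pi(Z)$ and $\chi_p\ne\psi_p$, then $Z_p\le K(x)$ for every $x\in G$ such that $xD$ has order $p$.
\end{enumerate}
\end{thmA}

Here $K(x)$ is the product of those $K_j$ on which $x$ induces a non-inner automorphism; it depends only on the conjugacy class of $xD$ in $G/D$. The homomorphisms
$$\chi_p,\ \psi_p\colon O^{[p]}(G)\longrightarrow\F_p^{\times}$$
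record the power automorphisms in (iii) and (i). Namely, $g$ raises the elements of order $p$ of $Z$ to the power $\chi_p(g)$, and those of $E/D$ to the power $\psi_p(g)$. If $p$ does not divide $|E/D|$, we put $\psi_p=1$.

When $G$ is $\sigma$-soluble, Conditions (ii)--(iv) are empty and (i) is the description given in \cite[Theorem A]{Sk18}. Condition (iv) appears to be new even for $PST$-groups.

Theorem A is proved together with a second characterization, which has the form of the results in \cite{Ro,SkR,ZGSS}. As in \cite{SS}, a group $G$ \emph{satisfies ${\bf N}_{\sigma_i}$} if its $\sigma_i'$-elements induce power automorphisms on $O_{\sigma_i}(G/N)$ for each soluble $N\trianglelefteq G$. For $J\subseteq\{1,\dots,k\}$ let $J'$ be the complement of $J$, and let $K_J=\prod_{j\in J}K_j$.

\begin{thmB}
A group $G$ is a $P\sigma T$-group if and only if the following conditions hold.
\begin{enumerate}
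\item[\rm(a)] $G/D$ is a $P\sigma T$-group.
\item[\rm(b)] Condition {\rm(ii)} of Theorem A holds.
\item[\rm(c)] $G/K_J$ satisfies ${\bf N}_{[p]}$ for every $p\in\pi(Z)$ and every proper, possibly empty, subset $J$ of $\{1,\dots,k\}$.
\end{enumerate}
\end{thmB}

The descriptions in \cite{SkR,ZGSS,SS} also require the chief factors of $G$ below $Z$ to be cyclic. Under the hypothesis of those papers this follows from (iii). Indeed, if $H$ is a Hall $[p]$-subgroup, then $G=HO^{[p]}(G)$, so a chief factor of $G$ below $Z_p$ is also a chief factor of $H$. In general the requirement has to be dropped, but the exceptions are small.

\begin{corollary}\label{chief}
If $G$ is a $P\sigma T$-group, then every chief factor of $G$ below $G^{\Ns}$ is simple or has order $4$ or $9$.
\end{corollary}

\begin{example}
Let $\sigma$ consist of $\{2,3\}$ and singletons. Let $G=K\rtimes C_3$, where $K=2^2\cdot Sz(8)$ and $C_3$ induces field automorphisms on $Sz(8)$. Then $C_3$ permutes the three involutions of $Z(K)$ cyclically \cite{Atlas}. It normalizes a Sylow $2$-subgroup of $K$ and $3\nmid|K|$, so $G$ is $\sigma$-full. Here $D=E=O^{[2]}(G)=K$, and $G$ is a $P\sigma T$-group by Theorem A. However, $Z$ is a non-cyclic chief factor of $G$. Thus \cite[Theorem 2.20]{SS} does not remain true if its hypothesis on Hall subgroups is simply deleted.
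\end{example}

Our last theorem shows that Theorem A can be checked efficiently in permutation groups. It also shows that, unless $\mathrm{P}=\mathrm{NP}$, Condition (iv) cannot be replaced by any condition that can be tested in polynomial time in their quotients. Groups are given by generators, together with the partition that $\sigma$ induces on the prime divisors of their orders.

\begin{thmC}
Let $\sigma\ne\{\mathbb{P}\}$.
\begin{enumerate}
\item[\rm(1)] It can be decided in polynomial time whether a given group $G\le S_n$ is a $P\sigma T$-group.
\item[\rm(2)] Given $W\trianglelefteq\Gamma\le S_n$, deciding whether $\Gamma/W$ is a $P\sigma T$-group is {\rm coNP}-complete. It remains so for groups satisfying Conditions {\rm(i)--(iii)}.
\end{enumerate}
In particular, both statements hold for $PST$-groups.
\end{thmC}

Related algorithms, for $\sigma$-solubility, $\sigma$-subnormality and $\sigma$-permutability of a given subgroup, are due to Murashka \cite{Mu24}.

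Two ideas in our proofs come from Robinson \cite{Ro}: the use of the Schreier conjecture to obtain (ii), and the passage to the quotients $G/K_J$. Comparing the actions on different chief factors goes back, for soluble $PST$-groups, to Alejandre, Ballester-Bolinches and Pedraza-Aguilera \cite{ABP}. The proofs of Theorems A and B depend on the classification of finite simple groups only through the Schreier conjecture and the odd order theorem. They are given in Section 3, and Theorem C is proved in Section 4.

\section{Some preliminary results}

The following standard facts are used without further reference.
\begin{itemize}
\item $O^{\sigma_i}(G)$ is generated by the $\sigma_i'$-elements of $G$, and $G^{\Ns}=\bigcap_iO^{\sigma_i}(G)$. Subgroups and quotients of $\sigma$-nilpotent groups are $\sigma$-nilpotent. If $G/Z(G)$ is $\sigma$-nilpotent, then so is $G$.
\item An automorphism of a group $P$ of order coprime to $|P|$ is trivial if it acts trivially on the factors of an invariant normal series of $P$.
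\item Any two power automorphisms of a group commute. A power automorphism of an abelian $p$-group has the form $y\mapsto y^m$. If its order is prime to $p$ and $m\equiv1\pmod p$, then it is trivial.
\end{itemize}

The lemmas of this section are essentially known. We include most of the proofs, since they are short and we need them without assumptions on Hall subgroups.

\begin{lemma}\label{sub}
Let $A$ be $\sigma$-subnormal in $G$ and let $N\trianglelefteq G$.
\begin{enumerate}
\item[\rm(1)] $AN/N$ is $\sigma$-subnormal in $G/N$, and preimages of $\sigma$-subnormal subgroups of $G/N$ are $\sigma$-subnormal in $G$.
\item[\rm(2)] If $A$ is $\sigma$-nilpotent, then all its subgroups are $\sigma$-subnormal in $G$.
\item[\rm(3)] If $A$ is a $\sigma_i$-group, then $A\le O_{\sigma_i}(G)$.
\item[\rm(4)] If $K\trianglelefteq G$ is quasisimple and $K/Z(K)$ is not $\sigma$-primary, then $K\le A$ or $[K,A]=1$.
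\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the definition; see \cite{Sk15}. Let $A=A_0\le\dots\le A_n=G$ be a chain as in the definition, with $n\ge1$.

(3) Put $M=A_{n-1}$ and $Q=O_{\sigma_i}(M)$. By induction on $n$, we have $A\le Q$. If $M\trianglelefteq G$, we are done, so let $G/M_G$ be a $\sigma_j$-group. If $j\ne i$, then $Q\le O_{\sigma_i}(M_G)\le O_{\sigma_i}(G)$. Let $j=i$. After factoring out $Q\cap M_G=O_{\sigma_i}(M_G)$, we may assume that $Q\le C:=C_G(M_G)$. Now $C/Z(M_G)$ is a $\sigma_i$-group and $Z(M_G)\le Z(C)$. Hence $C$ is $\sigma$-nilpotent, and $Q\le O_{\sigma_i}(C)\le O_{\sigma_i}(G)$.

(4) Suppose that $K\nleq A$, and choose $t$ with $K\le A_t$ and $K\nleq A_{t-1}$. Since $K=O^{\sigma_i}(K)$ for all $i$, the group $A_t/(A_{t-1})_{A_t}$ is not $\sigma$-primary. So $A_{t-1}\trianglelefteq A_t$, and $[K,A]\le K\cap A_{t-1}\le Z(K)$. As $K$ is perfect, the three subgroups lemma gives $[K,A]=1$.
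\end{proof}

\begin{lemma}[see {\cite[Theorem B]{Sk15}} and \cite{Mu16}]\label{crit}
Choose a $\sigma_i$-projector $H_i$ of $G$ for each $i$. For $A\le G$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $A$ is $\sigma$-permutable in $G$.
\item[\rm(2)] $A$ permutes with all conjugates of all $H_i$.
\item[\rm(3)] There is $N\trianglelefteq G$ such that $N\le A$ and $A/N=\prod_iA_i/N$, where $A_i/N\le O_{\sigma_i}(G/N)$ and $O^{\sigma_i}(G)$ normalizes $A_i$ for all $i$.
\end{enumerate}
In {\rm(3)} one may take $N=A_G$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Assume (3), and let $H$ be a $\sigma_i$-projector. Then $A_i\le HN$, since $HN/N$ is a maximal $\sigma_i$-subgroup of $G/N$. Also $H$ normalizes $A^*=N\prod_{j\ne i}A_j$. Hence $AH=A^*H$ is a subgroup, and (1) holds.

Assume (2). Let $\mathcal{L}$ be the set of subgroups that permute with all conjugates of all $H_i$. It is closed under conjugation and joins. For $S\subseteq I$ put $G_S=\prod_{i\in S}H_i^G$. Each $G/H_i^G$ is a $\sigma_i'$-group, so $G_{I\setminus\{i\}}=O^{\sigma_i}(G)$ and $G=O^{\sigma_i}(G)G_{\{i\}}$. We claim that:
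\begin{center}
if $B\in\mathcal{L}$, then all prime divisors of $|B^{G_S}:B|$ lie in $\bigcup_{i\in S}\sigma_i$.
\end{center}
Indeed, if $G_S$ does not normalize $B$, then $B^h\ne B$ for some $h$ in a conjugate $H$ of some $H_i$ with $i\in S$. The subgroup $B_1=\langle B,B^h\rangle\in\mathcal{L}$ lies in $BH$, so $|B_1:B|$ is a $\sigma_i$-number. Since $B_1^{G_S}=B^{G_S}$, the claim follows by induction on $|G:B|$.

Put $V_i=A^{O^{\sigma_i}(G)}\in\mathcal{L}$ and $V=A^G$, so that $V=V_i^{G_{\{i\}}}$. By the claim, $|V_i:A|$ is a $\sigma_i'$-number and $|V:V_i|$ is a $\sigma_i$-number. The first fact gives $\bigcap_iV_i=A$. The second gives $O^{\sigma_i}(V)\le V_i$, because $O^{\sigma_i}(V)$ normalizes $V_i$. Therefore $V^{\Ns}\le N:=A_G$, and $V/N$ is $\sigma$-nilpotent. Define $A_i$ by $A_i/N=O_{\sigma_i}(A/N)$. Then $A_i/N=O_{\sigma_i}(V_i/N)$ is normalized by $O^{\sigma_i}(G)$ and lies in $O_{\sigma_i}(V/N)\le O_{\sigma_i}(G/N)$. This is (3).
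\end{proof}

\begin{lemma}\label{pst}
\begin{enumerate}
\item[\rm(1)] $G$ is a $P\sigma T$-group if and only if all its $\sigma$-subnormal subgroups are $\sigma$-permutable.
\item[\rm(2)] If $G$ is a $P\sigma T$-group and $N\trianglelefteq G$, then $G/N$ is a $P\sigma T$-group, and $O^{\sigma_i}(G)$ normalizes every subgroup of $O_{\sigma_i}(G/N)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{crit} and \ref{sub}, $\sigma$-permutable subgroups are $\sigma$-subnormal, and $\sigma$-subnormality is transitive. Conversely, by Lemma \ref{crit}, each term of a chain defining $\sigma$-subnormality is $\sigma$-permutable in the next one.

(2) Let $A/N$ be $\sigma$-subnormal in $G/N$. Then $A$ satisfies Condition (3) of Lemma \ref{crit} with respect to $A_G\ge N$. Hence $A/N$ is $\sigma$-permutable in $G/N$. This applies to every subgroup $A/N$ of $O_{\sigma_i}(G/N)$, and in that case $A=A_i$.
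\end{proof}

\begin{lemma}[Skiba {\cite[Theorem A]{Sk18}}]\label{sol}
A $\sigma$-soluble $P\sigma T$-group satisfies Condition {\rm(i)} of Theorem A.
\end{lemma}

\begin{proof}
Let $F$ be a chief factor of $G$, say a $\sigma_i$-group. By Lemma \ref{pst}, $O^{\sigma_i}(G)$ acts on $F$ by power automorphisms. These are scalars if $F$ is abelian. Otherwise they are trivial, since $F$ is generated by involutions. So $G/C_G(F)$ is a central extension of a $\sigma_i$-group, and it is $\sigma$-nilpotent. Thus $E$ centralizes all chief factors of $G$, so $E$ is nilpotent.

It is enough to prove the assertions of (i) for each $O_{\sigma_i}(E)$. We may therefore factor out $O_{\sigma_i'}(E)$ and assume that $E$ is a $\sigma_i$-group. Then $G=P\rtimes Q$, where $P$ is a Hall $\sigma_i$-subgroup and $Q$ is $\sigma$-nilpotent, and $E=[P,Q]$.

The group of automorphisms induced on $P$ by $O^{\sigma_i}(G)$ is abelian and generated by $\sigma_i'$-elements, so it is a $\sigma_i'$-group. Since $E\le O^{\sigma_i}(G)$, we get $E\le Z(P)$. By coprime action, $C_E(Q)=1$ and $P=E\times C_P(Q)$. As $Q$ acts by power automorphisms, it fixes all involutions of $P$, so $|E|$ is odd. If $u\in E$ and $v\in C_P(Q)$ had the same prime order, then $Q$ would act on $\langle u,v\rangle$ by scalars and fix $v$, so it would fix $u$. Hence $E$ is a Hall subgroup. Finally, $G=PQ$ normalizes every subgroup of $E$, and all $\sigma_i$-elements of $G$ lie in $P\le C_G(E)$.
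\end{proof}

\section{Proofs of Theorems A and B}

The group $D$ has no non-trivial $\sigma$-soluble quotient. In particular, it is perfect and lies in every $O^{\sigma_i}(G)$. If (ii) holds, then distinct $K_j$ commute, $Z=Z(K_1)\cdots Z(K_k)$, and no $K_j/Z(K_j)$ is $\sigma$-primary.

\begin{lemma}\label{comp}
Condition {\rm(ii)} holds provided that every chief factor of $G$ below $D$ is either non-abelian simple or centralized by $D$.
\end{lemma}

\begin{proof}
By the Schreier conjecture, the perfect group $D$ induces only inner automorphisms on each non-abelian simple chief factor. So it does this on all chief factors of $G$, and $D$ lies in the generalized Fitting subgroup of $G$ \cite[X, \S13]{HB}. Being perfect, $D$ is a product of components of $G$. If $K$ is one of them, then $K^G/Z(K^G)$ is a non-abelian chief factor of $G$ below $D$. It is not centralized by $D$, so it is simple. Hence $K\trianglelefteq G$.
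\end{proof}

\begin{lemma}\label{rad}
Suppose that {\rm(i)} and {\rm(ii)} hold, and let $J\subseteq\{1,\dots,k\}$. Use bars for images in $\bar G=G/K_J$, and put
$$R=C_G(K_{J'})/K_J,\qquad Y=R\cap\bar E.$$
\begin{enumerate}
\item[\rm(1)] $R\cap\bar D=\bar Z\le Z(R)$. Consequently $R/\bar Z$, $Y/\bar Z$ and $R/Y$ are $G$-isomorphic to normal subgroups of $G/D$, $E/D$ and $G/E$, respectively, and $Y$ is nilpotent.
\item[\rm(2)] A prime $p$ divides $|\bar Z|$ if and only if $Z_p\nleq K_J$. It divides $|R/\bar Z|$ if and only if $K(x)\le K_J$ for some $x\in G$ such that $xD$ has order $p$.
\item[\rm(3)] If $p$ divides $|E/D|$, then $\psi_p\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $C_D(K_{J'})=K_JZ$, and $\bar Z$ is the image of $Z(K_{J'})$. The rest follows, since $E/D$ is abelian.

(2) The first assertion is clear. Since the $K_j$ commute, $x$ induces inner automorphisms on all $K_j$ with $j\in J'$ if and only if $x\in C_G(K_{J'})D$. Thus $C_G(K_{J'})D/D=\{xD\mid K(x)\le K_J\}$, and this group is isomorphic to $R/\bar Z$.

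(3) Suppose that $\psi_p=1$. Then the Sylow $p$-subgroup of $E/D$ is centralized by all $[p]'$-elements of $G$, and by (i) also by all $[p]$-elements. It is therefore a central Sylow subgroup of $G/D$, and so a direct factor. This is impossible for a non-trivial subgroup of $(G/D)^{\Ns}=E/D$.
\end{proof}

\begin{proof}[\bf Proof of Theorems A and B]
We prove three implications in a cycle.

\medskip
{\bf I.} {\sl A $P\sigma T$-group satisfies {\rm(a)--(c)}.}

Lemma \ref{pst}(2) gives (a) and (c). For (b) we verify the hypothesis of Lemma \ref{comp}. Let $H/L$ be a chief factor of $G$.

If $H/L$ is a $\sigma_i$-group, then $O^{\sigma_i}(G)$ induces on it an abelian group of automorphisms, by Lemma \ref{pst}(2). So $D$ centralizes $H/L$.

If $H/L$ is not $\sigma$-primary, then it is non-abelian. Let $T/L$ be one of its simple direct factors. Then $T$ is subnormal, hence $\sigma$-permutable, in $G$. If $T\ne H$, then $T_G=L$, and $T/L$ is $\sigma$-nilpotent by Lemma \ref{crit}. This makes $H/L$ $\sigma$-primary, a contradiction. So $H/L$ is simple.

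\medskip
{\bf II.} {\sl Conditions {\rm(a)--(c)} imply {\rm(i)--(iv)}.}

Lemma \ref{sol}, applied to $G/D$, gives (i). Condition (ii) is (b), and (iii) follows from (c) with $J=\emptyset$.

To prove (iv), suppose that $xD$ has order $p$ and $Z_p\nleq K(x)$. We must show that $\chi_p=\psi_p$. Write $K(x)=K_J$, so that $J$ is a proper subset of $\{1,\dots,k\}$. In the notation of Lemma \ref{rad}, $p$ divides both $|\bar Z|$ and $|R/\bar Z|$. Choose a $p$-element $u\in R$ such that $u\bar Z$ has order $p$. Then $U=\langle u\rangle\bar Z_p$ is an abelian $p$-group.

Put $\sigma_i=[p]$ and $N=O_{\sigma_i'}(Y)$, a nilpotent normal subgroup of $\bar G$. Since $Y/N$ is a $\sigma_i$-group and $R/Y$ is $\sigma$-nilpotent, $R/N$ has a normal Hall $\sigma_i$-subgroup. Hence $UN/N\le O_{\sigma_i}(\bar G/N)$. Let $g$ be a $\sigma_i'$-element of $G$. By (c), there is an integer $m$ such that
$$v^g\in v^mN\quad\text{for all }v\in U.$$
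Taking $v\in\bar Z_p$, we get $\chi_p(g)\equiv m\pmod p$.

Suppose that $p$ divides $|E/D|$. As $E/D$ is a Hall subgroup of $G/D$, the element $u$ lies in $O_p(Y)$, which is normal in $\bar G$ and meets $N$ trivially. So $u^g=u^m$, and $\psi_p(g)\equiv m\pmod p$.

Suppose that $p$ does not divide $|E/D|$. Then $u\notin Y$. Since $G/E$ is $\sigma$-nilpotent, $u^g\in uY$. Therefore $u^{m-1}\in Y$, and $m\equiv1\equiv\psi_p(g)\pmod p$.

So $\chi_p$ and $\psi_p$ agree on a generating set of $O^{[p]}(G)$, as required.

\medskip
{\bf III.} {\sl Conditions {\rm(i)--(iv)} imply that $G$ is a $P\sigma T$-group.}

Let $A$ be $\sigma$-subnormal in $G$. By Lemma \ref{pst}(1), we have to show that $A$ is $\sigma$-permutable. Put $J=\{j\mid K_j\le A\}$ and use the notation of Lemma \ref{rad}. By Lemma \ref{sub}(4), $A$ centralizes $K_{J'}$, so $\bar A\le R$.

Let $Y_p$ be the Sylow $p$-subgroup of $Y$, and put $\pi=\pi(Y)\setminus\pi(R/Y)$. For $p\in\pi$, the group $Y_p$ is a normal Sylow subgroup of $R$. For every $p$, the group $Y_p/\bar Z_p$ is $G$-isomorphic to a subgroup of $E/D$.

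\smallskip
(1) {\sl If $p$ divides both $|\bar Z|$ and $|R/\bar Z|$, then $\chi_p=\psi_p$.}

By Lemma \ref{rad}(2), $Z_p\nleq K_J$ and $K(x)\le K_J$ for some $xD$ of order $p$. Now apply (iv).

\smallskip
(2) {\sl If $p\in\pi(Y)\setminus\pi$, then $Y_p\le Z(R)$, and the $[p]'$-elements of $G$ centralize $Y_p$.}

Here $p$ divides $|R/Y|$, and so $|G/E|$. By (i) it does not divide $|E/D|$. Hence $Y_p=\bar Z_p$ and $\psi_p=1$. Claim (1) gives $\chi_p=1$, and the assertion follows from (iii).

\smallskip
(3) {\sl If $p\in\pi$, then $Y_p$ is abelian, and every $[p]'$-element $g$ of $G$ induces a power automorphism on $Y_p$.}

If $\bar Z_p=1$ or $\bar Z_p=Y_p$, this follows from (i) or (iii). Otherwise $\chi_p=\psi_p\ne1$, by Claim (1) and Lemma \ref{rad}(3). The element $g$ acts on $Y_p/\bar Z_p$ and on $\bar Z_p$ as power maps, with exponents $m$ and $m'$ such that $m\equiv m'\equiv\psi_p(g)\pmod p$. For $y,y'\in Y_p$ the commutator $c=[y,y']$ lies in the central subgroup $\bar Z_p$, so
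$$c^{m'}=c^g=[y^m,(y')^m]=c^{m^2}.$$
Choosing $g$ with $\psi_p(g)\ne1$, we obtain $c=1$. Thus $Y_p$ is abelian.

Now let $g$ be an arbitrary $[p]'$-element, let $e$ be the exponent of $Y_p$, and let $\mu$ be the automorphism $y\mapsto y^{m^e}$ of $Y_p$. Then $\mu^{p-1}=1$ and $m^e\equiv m\pmod p$. Since $\mu$ commutes with $g$, the automorphism $g\mu^{-1}$ has order prime to $p$. On $Y_p/\bar Z_p$ and on $\bar Z_p$ it induces power maps with exponents congruent to $1$ modulo $p$. So it is trivial on both factors, and hence on $Y_p$.

\smallskip
(4) {\sl If $p\in\pi$, then the $[p]$-elements of $R$ centralize $Y_p$.}

The $p$-elements of $R$ lie in the abelian group $Y_p$. A $[p]$-element of $R$ of order prime to $p$ centralizes $\bar Z_p$, and by (i) it centralizes $Y_p/\bar Z_p$. So it centralizes $Y_p$.

\smallskip
(5) {\sl For each $p$, either $Y_p\le Z(R)$ or every subgroup of $Y_p$ is normal in $\bar G$.}

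By Claim (2) we may assume that $p\in\pi$. If $\bar Z_p=1$, the second alternative holds by (i). Let $\bar Z_p\ne1$. By Claim (3), a $[p]'$-element of $R$ induces on $Y_p$ a power automorphism of order prime to $p$. It fixes $\bar Z_p$ elementwise, so it is trivial. Together with Claim (4), this gives $Y_p\le Z(R)$.

\smallskip
Let $B$ be the product of the subgroups $Y_p$ that are not central in $R$, and put $N=\bar A\cap B$. By Claim (5), $N\trianglelefteq\bar G$.

\smallskip
(6) {\sl $\bar A/N=\prod_iA_i/N$, where $A_i/N\le P_i/N:=O_{\sigma_i}(R/N)$.}

The group $R/B$ is $\sigma$-nilpotent, because $Y/B$ is central in it and $R/Y$ is $\sigma$-nilpotent. So $\bar A/N\simeq\bar AB/B$ is $\sigma$-nilpotent. By Lemma \ref{sub}(1)--(3), its Hall $\sigma_i$-subgroup $A_i/N$ lies in $O_{\sigma_i}(\bar G/N)\cap R/N=P_i/N$.

\smallskip
(7) {\sl Every $\sigma_i'$-element $g$ of $G$ normalizes every subgroup of $P_i/N$.}

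Let $B_i=N\prod_{p\in\pi\cap\sigma_i}Y_p$. Then $B_i/N$ is a Hall $\pi$-subgroup of $P_i/N$, and it is central in $P_i/N$ by Claim (4). Hence
$$P_i/N=B_i/N\times Q/N,$$
where $Q/N=O_{\pi'}(P_i/N)$ is normal in $\bar G/N$. By Claim (3), $g$ normalizes every subgroup of $B_i/N$.

The group $(Q\cap Y)/N$ lies in the product of the groups $Y_pN/N$ with $p\in\sigma_i\setminus\pi$, so $g$ centralizes it by Claim (2). The group $Q/(Q\cap Y)$ is $G$-isomorphic to a $\sigma_i$-subgroup of the $\sigma$-nilpotent group $G/E$, so $g$ centralizes it too. By coprime action, $g$ centralizes $Q/N$. The two direct factors of $P_i/N$ have coprime orders, and the claim follows.

\smallskip
By Claims (6) and (7), the preimages in $G$ of $N$ and of the $A_i$ satisfy Condition (3) of Lemma \ref{crit}. Hence $A$ is $\sigma$-permutable in $G$. This completes the proof of both theorems.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{chief}]
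By (i) and (ii), the chief factors of $G$ between $Z$ and $E$ are simple. A chief factor below $Z$ is isomorphic to a section of some $Z(K_j)$, and so of the Schur multiplier of a simple group. The Sylow $p$-subgroup of such a multiplier is cyclic for $p\ge5$ and has rank at most $2$ for $p\le3$ \cite{Atlas}.
\end{proof}

\section{Recognition of $P\sigma T$-groups}

1. We first show that Condition (iv) can encode an arbitrary pair of linear codes. Subspaces $\cX,\cY$ of $\F_p^k$ form an \emph{intersecting pair} if no non-zero $x\in\cX$ and non-zero $y\in\cY$ have disjoint supports (compare Cohen and Lempel \cite{CL}).

Let $\sigma\ne\{\mathbb{P}\}$. Fix an odd prime $p\notin[2]$ and a prime $\ell\equiv-1\pmod p$, and put $q=\ell^{2p}$ and $K=SL_p(q)$. Then $K$ is quasisimple, $|Z(K)|=p$, and $K/Z(K)$ has order divisible by $2p$. Let $\varphi$ be the automorphism of $K$ raising matrix entries to the power $\ell$. It has order $2p$ and inverts $Z(K)$, and its non-trivial powers induce non-inner automorphisms on $K/Z(K)$.

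For $k\ge1$ and subspaces $\cX,\cY\le\F_p^k$, form the group
$$\Gamma=K^k\rtimes(\cX\times\langle\tau\rangle).$$
Here $x\in\cX$ acts on the $j$th factor as $\varphi^{2x_j}$, and the involution $\tau$ acts on every factor as $\varphi^p$. Identify $Z(K^k)$ with $\F_p^k$. This subgroup is centralized by $\cX$ and inverted by $\tau$, so the orthogonal complement $\cY^{\perp}$ is normal in $\Gamma$. Put $G(\cX,\cY)=\Gamma/\cY^{\perp}$.

\begin{proposition}\label{codes}
The group $G=G(\cX,\cY)$ satisfies {\rm(i)--(iii)}. It is a $P\sigma T$-group if and only if $\cX,\cY$ is an intersecting pair.
\end{proposition}

\begin{proof}
We have $D=E=K^k/\cY^{\perp}$, $Z=\F_p^k/\cY^{\perp}$ and $G/D\simeq\cX\times\langle\tau\rangle$, and the $K_j$ are the images of the factors of $K^k$. So (i)--(iii) hold. If $\cY=0$, then $Z=1$ and we are done. Otherwise $\pi(Z)=\{p\}$, $\tau\in O^{[p]}(G)$, and $\chi_p(\tau)=-1\ne\psi_p(\tau)$.

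The elements of order $p$ in $G/D$ are the non-zero $x\in\cX$, and $K(x)=K_J$, where $J$ is the support of $x$. The group $Z\cap K_J$ is the image of the coordinate subspace $\F_p^J$. Hence $Z\le K_J$ if and only if $\F_p^J+\cY^{\perp}=\F_p^k$, that is, if and only if no non-zero $y\in\cY$ vanishes on $J$. So (iv) says exactly that the pair is intersecting.
\end{proof}

2. In a permutation group, on the other hand, Condition (iv) leaves only few elements to test. For a non-abelian simple group $T$, let $m(T)$ be the least index of a proper subgroup. We use the inequality $|\Out(T)|\le m(T)$, which follows from \cite[Lemma 2.7]{AG}.

\begin{lemma}\label{bound}
Let $G\le S_n$ satisfy {\rm(ii)}, and let $p\in\pi(Z)$. If $Z_p\le K(x)$ whenever $xD$ has order $p$, then a Sylow $p$-subgroup of $G/D$ has order at most $n^2$.
\end{lemma}

\begin{proof}
Put $T_j=K_j/Z(K_j)$. We first prove, by induction on $|J|$, that
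$$\prod_{j\in J}m(T_j)\le|\Delta|^2\eqno(*)$$
whenever $\Delta$ is an orbit of $L=K_J$ on which every $K_j$ with $j\in J$ acts non-trivially.

Let $J\ne\emptyset$ and $\alpha\in\Delta$, and let $M$ be a maximal subgroup of $L$ containing the stabilizer $L_\alpha$. Put $J_0=\{j\in J\mid K_j\nleq M_L\}$. The perfect primitive group $L/M_L$ has trivial centre, so it is the direct product of the $T_j$ with $j\in J_0$. A primitive group has at most two minimal normal subgroups, and they are transitive. Hence $1\le|J_0|\le2$ and $\prod_{j\in J_0}m(T_j)\le|L:M|^2$.

The orbit of $\alpha$ under $K_{J\setminus J_0}\le M$ has length at most $|M:L_\alpha|$. Each $K_j$ with $j\in J$ is normal in $L$, so it has no fixed point in $\Delta$. By induction, $\prod_{j\in J\setminus J_0}m(T_j)\le|M:L_\alpha|^2$, and $(*)$ follows.

Now take an orbit $\Delta$ of $D$ on which $Z_p$ acts non-trivially. Let $J$ be the set of all $j$ such that $K_j$ acts non-trivially on $\Delta$. Then $\Delta$ is an orbit of $K_J$, and $Z_p\nleq K_{J'}$. By hypothesis, no element of order $p$ lies in the kernel of the natural map $G/D\to\prod_{j\in J}\Out(K_j)$. Since $|\Out(K_j)|\le|\Out(T_j)|\le m(T_j)$, the lemma follows from $(*)$.
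\end{proof}

\begin{proof}[\bf Proof of Theorem C]
In a quotient $G=\Gamma/W$ of a permutation group of degree $n$, the following can be done in polynomial time \cite{KL}: testing membership, and computing orders, normal closures, derived subgroups, Sylow subgroups, composition and chief series, intersections with normal subgroups, and centralizers of normal subgroups.

\smallskip
(1) {\sl Conditions {\rm(i)--(iii)} can be tested in polynomial time, and so can Condition {\rm(iv)} for a given $p$ and $x$.}

The subgroups generated by the $\sigma_i$-elements and by the $\sigma_i'$-elements of $G$ are normal closures of suitable Sylow subgroups. This yields $E$. Iterating the $\sigma$-nilpotent residual yields $D$, and then $Z$.

By Lemma \ref{comp}, Condition (ii) holds if and only if the factors $F_1,\dots,F_k$ between $Z$ and $D$ in a chief series of $G$ through these subgroups are non-abelian simple. In that case the $K_j$ are the derived subgroups of the groups $C_D(C_D(F_j))$.

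A $p$-section of $S_n$ has exponent at most $n$. So we can test whether an element acts as a power automorphism on an abelian $p$-section by trying all exponents up to $n$ on generators. The remaining parts of (i) involve only orders and commutators. This decides (i) and (iii), and gives the values of $\chi_p$ and $\psi_p$ on generators of $O^{[p]}(G)$. Finally, $K(x)$ is the product of those $K_j$ for which $x\notin K_jC_G(K_j)$.

\smallskip
(2) {\sl For $G\le S_n$ the problem can be solved in polynomial time.}

Test (i)--(iii). For each $p\in\pi(Z)$ with $\chi_p\ne\psi_p$, compute a Sylow $p$-subgroup of $G/D$. If its order exceeds $n^2$, then (iv) fails by Lemma \ref{bound}. Otherwise list its elements and test (iv) on those of order $p$. This suffices, because $K(x)$ depends only on the conjugacy class of $xD$.

\smallskip
(3) {\sl For quotients the problem is {\rm coNP}-complete.}

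It lies in coNP by Claim (1), since a failure of (iv) is certified by a pair $(p,x)$.

Let $p$ be the prime fixed before Proposition \ref{codes}. Given a subspace $\mathcal{C}\le\F_p^r$ and an integer $d$ with $1\le d<r$, it is NP-hard to decide whether $\mathcal{C}$ has a non-zero vector with at most $d$ non-zero coordinates. This is Vardy's theorem \cite{Va}; for an arbitrary fixed finite field see \cite{CW}.

Take the least $s$ with $p^s\ge r$, and distinct $a_1,\dots,a_r\in\F_{p^s}$. Put $k=rs$, and identify $\F_{p^s}^{\,r}$ with $\F_p^k$, regarded as $r$ blocks of length $s$. Let $\cX$ be obtained from $\mathcal{C}$ by repeating each coordinate $s$ times, and let
$$\cY=\{(f(a_1),\dots,f(a_r))\mid f\in\F_{p^s}[t],\ \deg f\le d\}.$$
Let $0\ne c\in\mathcal{C}$. The corresponding vector of $\cX$ has support disjoint from that of some non-zero vector of $\cY$ exactly when some $f\ne0$ of degree at most $d$ vanishes at all $a_j$ with $c_j\ne0$. This happens if and only if $c$ has at most $d$ non-zero coordinates. By Proposition \ref{codes}, $G(\cX,\cY)$ is a $P\sigma T$-group if and only if $\mathcal{C}$ has no such vector.

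The group $\Gamma$ acts faithfully, by semilinear maps, on the disjoint union of $k$ copies of $\F_q^{\,p}$. Here $p$, $q$ and $\pi(\Gamma)$ are fixed. So permutations generating $\Gamma$ and $\cY^{\perp}$ can be written down in polynomial time, and the problem is coNP-hard already for groups satisfying (i)--(iii).
\end{proof}

\end{document}
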